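\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\CGEF}{\textsc{C-GEF-Allocation}}
\newcommand{\CS}{\textsc{Closed Set}}
\newcommand{\CSP}{\textsc{Binary CSP}}
\newcommand{\SU}{\textsc{Small Union}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\desc}{desc}

\title{Envy-Free Allocations of Few Resources in Social Networks:\\
Faster Algorithms and Their Limits}
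\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of $m$ indivisible resources to $n$ agents in a directed social
network is graph-envy-free if no agent prefers the bundle of an out-neighbor to
its own. For identical preferences, Bredereck, Kaczmarczyk, and Niedermeier
proved that finding a complete such allocation is W[1]-hard with respect to~$m$,
but fixed-parameter tractable with respect to $m$ plus the maximum
out-degree~$\Delta$. We sharpen both theorems.

We solve the problem in $O^*((22\Delta)^m)$ time and show that the exponent
cannot be lowered to $o(m)$ unless $\mathrm{FPT}=\mathrm{W[1]}$. For identical
$0/1$ preferences and arbitrary networks, we give an $O^*(n^{\sqrt{8m}})$-time
algorithm. We then prove an unconditional equivalence: this exponent can be
lowered to $O(m^{1/2-\eps})$ for some $\eps>0$ if and only if the brute-force
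exponent~$\kappa$ for binary constraint satisfaction with $\kappa$ variables and
constraints can be lowered to $O(\kappa^{1-\eps})$ for some $\eps>0$. The same
holds for lowering the brute-force exponent $m$ to $O(m^{1-\eps})$ under general
identical preferences. Unless such an algorithm for constraint satisfaction
exists, our results also determine an exponent for Subset Sum with precedence
constraints that K\"unnemann and Marx had located between $1/3$ and $1/2$: it
is~$1/2$. None of our lower bounds uses the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}
When an organization hands out rewards, its members judge the outcome by looking
at particular colleagues. These comparisons can make a fair distribution
difficult even if everybody agrees on what each reward is worth.

Consider a small firm that wants to give away a stack of equal travel vouchers.
Its three directors compare themselves to each other, and so do its two
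engineers. One director also watches an engineer, whereas the engineers pay no
attention to the directors. To avoid envy, the firm must treat the directors
equally, treat the engineers equally, and give a director at least as much as an
engineer. Every acceptable distribution thus consists of rounds in which one
voucher goes either to each of the three directors or to each of the five
employees. Eight vouchers can be given away, but seven cannot.

In a large network, there are many groups that can be served in one round, and
they overlap in complicated ways. We ask how much time it takes to find the right
groups when the number of rewards is small.

\paragraph{Related Work}
We use the model of Bredereck, Kaczmarczyk, and Niedermeier~\cite{BKN}. They
showed that finding a complete graph-envy-free allocation is W[1]-hard with
respect to the number~$m$ of resources, even for identical $0/1$
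preferences~\cite[Theorem~1]{BKN}. Their central algorithmic result is that, for
identical preferences, the problem is fixed-parameter tractable with respect to
$m$ plus the maximum out-degree~$\Delta$~\cite[Theorem~3]{BKN}. Their algorithm
goes through colored subgraph isomorphism. They state no explicit running time
and ask for a faster method. Eiben et al.~\cite{EGHO} studied networks of bounded
treewidth or clique-width, and Misra and Nayak~\cite{MN} studied undirected
networks with non-identical $0/1$ preferences.

The closest quantitative results come from outside fair division. As noted
in~\cite{BKN}, identical preferences are related to Subset Sum with digraph
constraints~\cite{GMT}. We call the version with an exact target~$k$ \CS{}.
Marx~\cite{Marx05} showed it to be W[1]-hard. K\"unnemann and Marx~\cite{KM}, who
call it \textsc{Weighted DAG Implications}, solved it in
$f(k)\,n^{4\sqrt k+O(1)}$ time and showed that the exponent must be
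$\Omega(k^{1/3})$ if \textsc{Clique} needs a linear exponent. Closing this gap is
their main open problem. The exponent $4\sqrt k$ is still the one quoted in
recent work~\cite{FKRS}, and we know of no improvement of either bound.

Our lower bound starts from constraint satisfaction with few constraints, whose
role as a source of hardness goes back to Marx~\cite{Marx10}. Its main step
removes the colors from a colored set selection problem. Bukh, Karthik, and
Narayanan~\cite{Bukh} did this for set intersection with a different, random
algebraic construction. We additionally need the \emph{union} of the selected
sets to be almost linear in the parameter. For this we use the subspace designs
of Guruswami and Kopparty~\cite{GK} and the idea of Brakensiek et al.~\cite{BCDZ}
to combine such designs with a Brascamp--Lieb inequality.

\paragraph{Our Contributions}
Table~\ref{tab:results} lists our results. First, we replace the algorithm
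of~\cite[Theorem~3]{BKN} by a direct one that runs in $O^*((22\Delta)^m)$ time,
and we show that its exponent is optimal up to a constant factor unless
$\mathrm{FPT}=\mathrm{W[1]}$. The method also extends fixed-parameter
tractability to non-identical positive utilities. Second, we solve \CS{} in
$O^*(n^{\sqrt{8k}})$ time, which lowers the exponent of~\cite{KM} and removes the
factor~$f(k)$. This carries over to identical $0/1$ preferences.

Third, and this is our main technical result, we show that a polynomial
improvement of the exponent $\sqrt m$ for identical $0/1$ preferences, or of the
exponent~$m$ for identical preferences, is \emph{equivalent} to a polynomial
improvement of the brute-force exponent for \CSP{}. Hence the hardness of \CSP{}
is sufficient, and also necessary, for the exponent in the question of
K\"unnemann and Marx to be~$1/2$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
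\toprule
preferences & parameter & known algorithm & new algorithm & excluded running time\\
\midrule
id., id.\ $0/1$ & $m+\Delta$ & FPT \cite{BKN}
 & $(22\Delta)^m$ (Th.~\ref{thm:degree})
 & $f(m)\Delta^{o(m)}$ (Th.~\ref{thm:degreehard})\\
id.\ $0/1$ & $m$ & $f(m)\,n^{4\sqrt m}$ (via \cite{KM})
 & $n^{\sqrt{8m}}$ (Th.~\ref{thm:sqrt})
 & $f(m)\,n^{O(m^{1/2-\eps})}$ (Th.~\ref{thm:equiv})\\
id. & $m$ & $n^m$ (brute force) & ---
 & $f(m)\,n^{O(m^{1-\eps})}$ (Th.~\ref{thm:equiv})\\
\bottomrule
\end{tabular}
\caption{Running times for \CGEF{}, omitting polynomial factors. The first lower
bound assumes $\mathrm{FPT}\ne\mathrm{W[1]}$. Each of the other two holds for all
$\eps>0$ exactly if \CSP{} has no $f(\kappa)N^{O(\kappa^{1-\eps})}$-time
algorithm for any $\eps>0$.}
\label{tab:results}
\end{table}

\paragraph{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:model} provide definitions and first
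observations. Section~\ref{sec:degree} treats networks of small out-degree, and
Section~\ref{sec:general} treats arbitrary networks. Section~\ref{sec:beyond}
relaxes the assumption of identical preferences, and Section~\ref{sec:conclusion}
lists open questions.

\section{Basic Definitions}\label{sec:prelim}
We write $[r]=\{1,\dots,r\}$. For a vertex set $X$ of a directed graph, $\cl(X)$
is the set of vertices from which $X$ can be reached, and $\desc(X)$ is the set
of vertices reachable from~$X$. Both contain~$X$.

\begin{definition}
A vertex set is \emph{closed} if it contains all in-neighbors of its members. The
\emph{weighted condensation} of a directed graph is the directed acyclic graph
(DAG) obtained by contracting each strongly connected component to a vertex whose
weight is the size of the component.
\end{definition}

Closed sets of size $k$ correspond to closed sets of weight $k$ in the weighted
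condensation. Unions of closed sets are closed, and so are prefixes of a
topological order of a DAG.

\begin{definition}
Let $\A$ be a set of agents and $\R$ a set of resources. Each agent~$a$ has a
utility function $u_a\colon\R\to\mathbb{Z}_{\ge0}$, extended additively to
subsets of~$\R$. Preferences are \emph{identical} if all $u_a$ equal one
function~$u$, and \emph{$0/1$} if every resource has utility zero or one. An
\emph{allocation}~$\pi$ gives the agents pairwise disjoint bundles
$\pi(a)\subseteq\R$. It is \emph{complete} if the bundles cover~$\R$. Its
\emph{support} is the set of agents with nonempty bundles. Given a directed
\emph{attention graph}~$\G$ on~$\A$, the allocation is \emph{graph-envy-free} if
$u_a(\pi(a))\ge u_a(\pi(b))$ for every arc $(a,b)$.
\end{definition}

Running times omit factors polynomial in the input length, which we sometimes
stress by writing~$O^*$. The letters $f,f'$ denote computable functions, without
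loss of generality nondecreasing. In lower bounds, $o(m)$ stands for $m/g(m)$
with $g$ computable, nondecreasing, and unbounded.

We use three known results. Below, $H$ denotes Shannon entropy with natural
logarithms.

\begin{fact}[Entropic Brascamp--Lieb inequality \cite{CC,CDKSY}; stated and
proved in this form in \cite{BCDZ}]\label{fact:BL}
Let $\tau_1,\dots,\tau_q$ be linear maps on a finite-dimensional vector space~$V$
over a finite field, and let $c>0$. If $c\dim W\le\sum_i\dim\tau_i(W)$ for all
subspaces $W\subseteq V$, then $c\,H(X)\le\sum_iH(\tau_i(X))$ for every
$V$-valued random variable~$X$.
\end{fact}

\begin{fact}[Erd\H{o}s and Graham \cite{EG}]\label{fact:EG}
Given $r\ge2$ distinct positive integers with greatest common divisor one and
maximum~$b$, every integer that is at least $2b^2/r$ is a sum of them, with
repetitions allowed.
\end{fact}

\begin{fact}[Color coding \cite{AYZ}]\label{fact:hash}
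In $f(r)\,n^{O(1)}$ time one can list maps $[n]\to[r]$ such that every
$r$-element subset of $[n]$ is mapped bijectively by one of them.
\end{fact}

\section{Model and Discussion}\label{sec:model}
\subsection{Computational Problems}
Our object of study is the following problem from~\cite{BKN}. We denote the
maximum out-degree of~$\G$ by $\Delta$ and assume $\Delta\ge1$.

\begin{quote}
\CGEF\\
\textbf{Input:} A set $\A$ of $n$ agents with their utility functions, a set $\R$
of $m$ resources, and an attention graph~$\G$.\\
\textbf{Task:} Find a complete graph-envy-free allocation, if there is one.
\end{quote}

We relate it to three other problems.
\begin{itemize}
\item In \CS{}, we are given an $n$-vertex DAG $P$ with positive integer vertex
weights~$w$ and a target~$k$. We seek a closed set of weight exactly~$k$.
\item In \SU{}, we are given a family of sets and integers $s,t$. We seek $s$
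distinct members whose union has at most $t$ elements.
\item In \CSP{}, we are given variables over a domain of size $N\ge2$ and
constraints, each listing the allowed values of at most two variables. We seek a
satisfying assignment. The parameter $\kappa$ is the number of variables plus the
number of constraints. This is the colored subgraph isomorphism problem with
distinctly colored pattern vertices, parameterized by the size of the pattern,
edges included.
\end{itemize}
Our algorithms construct solutions, and our lower bounds hold for the decision
versions.

\subsection{Discussion}
Lower bounds on exponents have usually been derived from the Exponential Time
Hypothesis. A refutation of that hypothesis was announced in October
2026~\cite{OpenAI} (see also~\cite{KKN}). We rely neither on the hypothesis nor
on its refutation. Section~\ref{sec:degree} assumes only
$\mathrm{FPT}\ne\mathrm{W[1]}$. Section~\ref{sec:general} proves an equivalence
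that needs no assumption. To read it as a lower bound, one has to assume that the
exponent of the trivial $N^\kappa$-time algorithm for \CSP{} cannot be lowered to
$O(\kappa^{1-\eps})$. We do not derive this from the hardness of \textsc{Clique}
assumed in~\cite{KM}. However, Corollary~\ref{cor:sat} gives a version that only
assumes that \textsc{3-SAT} with $\mu$ clauses has no
$2^{O(\mu^{1-\gamma})}$-time algorithm for any $\gamma>0$.

\subsection{Basic Observations}
Resources that nobody values can be given to anyone. For identical preferences we
therefore assume that all utilities are positive. The first part of the next
observation is essentially~\cite[Observation~3]{BKN}.

\begin{observation}\label{obs:split}
Suppose that all utilities are positive, and let $\pi$ be graph-envy-free.
\begin{enumerate}[label=(\roman*)]
\item The support of $\pi$ is closed.
\item Each weakly connected component $S$ of the subgraph induced by the support
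is closed, and emptying all bundles outside $S$ preserves graph envy-freeness.
\item If $\pi'$ is graph-envy-free and uses no resource used by~$\pi$, then
$a\mapsto\pi(a)\cup\pi'(a)$ is graph-envy-free.
\end{enumerate}
\end{observation}
\begin{proof}
An agent with an empty bundle envies each out-neighbor with a nonempty one, which
gives~(i). Hence an arc with its head in $S$ has its tail in~$S$. All other arcs
point to bundles that are empty after the change, which gives~(ii). For~(iii),
add the two inequalities of each arc.
\end{proof}

The next observation formalizes the rounds in our introductory example.

\begin{observation}\label{obs:levels}
For identical preferences, $\pi$ is graph-envy-free if and only if
$\{a: u(\pi(a))\ge\theta\}$ is closed for every $\theta>0$. For identical $0/1$
preferences, a complete graph-envy-free allocation exists if and only if $m$ is a
sum of sizes of closed sets, with repetitions allowed.
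\end{observation}
\begin{proof}
The first claim restates the definition. For $0/1$ preferences, the sizes of the
sets for $\theta=1,2,\dots$ add up to the number of allocated resources.
Conversely, giving one resource to each member of a closed set causes no envy,
and such allocations can be combined by Observation~\ref{obs:split}(iii).
\end{proof}

Thus, for identical $0/1$ preferences, it suffices to solve \CS{} on the weighted
condensation for each $k\in[m]$ and to run the textbook dynamic program for coin
change.

All our reductions to \CGEF{} end with the same step. It uses cycles as weights
and a large root component, as in~\cite{BKN,KM}.

\begin{definition}
A \emph{frame} $(J,s,t)$ consists of positive integers $s,t$ and a DAG~$J$ with a
\emph{root} from which all vertices are reachable. Some sinks are designated as
\emph{terminals}. The remaining non-root vertices are \emph{blocks}, and there
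are at least $t$ of them. The frame is \emph{solvable} if there is a set $X$ of
$s$ terminals such that $\cl(X)$ contains at most $t$ blocks.
\end{definition}

\begin{lemma}\label{lem:frame}
From a frame one can construct, in time polynomial in $|J|+s+t$, an instance of
\CGEF{} that has a solution if and only if the frame is solvable. One can choose
to have
\begin{enumerate}[label=(\roman*)]
\item identical $0/1$ preferences and $m=2(t(s+1)+s)+1$, or
\item identical preferences and $m=4t+2s+1$.
\end{enumerate}
If all out-degrees in $J$ are at most $d\ge2$, then $\Delta\le d$.
\end{lemma}
\begin{proof}
Each terminal becomes one agent. The root and each block become directed cycles
of length at least two. Each arc of $J$ becomes one arc between the corresponding
groups. Dividing the arcs that leave a cycle evenly between two of its agents
gives $\Delta\le\lceil d/2\rceil+1\le d$. If the frame is solvable, then adding
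blocks to $\cl(X)$ in topological order yields a closed set $Y$ that consists of
the root, exactly $t$ blocks, and exactly $s$ terminals.

(i) Put $k=t(s+1)+s$. Block cycles have length $s+1$, and the root cycle has
length $k+1$. Every nonempty closed set contains the root cycle and hence more
than $m/2$ agents. By Observation~\ref{obs:levels}, a solution exists exactly if
some closed set has $m=2k+1$ agents. The set $Y$ gives such a set. Conversely, if
such a set has $t'$ blocks and $s'$ terminals, then $t'(s+1)+s'=t(s+1)+s$. This
forces $t'\le t$ and $s'\ge s$.

(ii) Block cycles have length two, and the root cycle has length $2t+s+1$. There
are $4t+s+1$ \emph{ordinary} resources of value $2s+1$ and $s$ \emph{special}
resources of values $s+1,\dots,2s$. Given $Y$, we give one special resource to
each of its terminals and one ordinary resource to each of its other agents. This
is a solution.

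Conversely, in any solution all root agents have nonempty bundles of equal value.
There are more than $m/2$ of them, so one holds a single resource. Since all
agents are reachable from the root, no bundle is worth more than $2s+1$. Thus
nobody holds two resources. The value of a special resource is unique, so its
holder lies on no cycle. Hence $s$ terminals are in the support. The $2t$
ordinary resources outside the root serve at most $t$ blocks. Since the support
is closed, the frame is solvable.
\end{proof}

\section{Finding Allocations in Networks of Small Out-Degree}\label{sec:degree}
By Observation~\ref{obs:split}, a solution splits into connected pieces, and
pieces can be recombined even when their supports overlap. This lets us avoid
subgraph isomorphism altogether.

\begin{theorem}\label{thm:degree}
\CGEF{} with identical preferences is solvable in $O^*((22\Delta)^m)$ time.
\end{theorem}
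\begin{proof}
Call $X\subseteq\R$ \emph{feasible for} a set $S$ of agents if some
graph-envy-free allocation with support inside $S$ hands out exactly~$X$. The
algorithm has three steps.
\begin{enumerate}
\item List all closed, weakly connected sets of at most $m$ agents.
\item For each listed set, compute all subsets of $\R$ that are feasible for it.
\item Partition $\R$ into sets found in Step~2, and combine their allocations.
\end{enumerate}

\paragraph{Correctness.}
By Observation~\ref{obs:split}(iii), every output is a solution. By part~(ii),
every solution yields a partition as required in Step~3.

\paragraph{Running time of Step 1.}
For each agent $a$, we run a search that maintains a closed, weakly connected
set~$S$ and a set~$F$ of forbidden agents. Initially $S=\cl(a)$ and
$F=\emptyset$. We abandon a branch if $|S|>m$ or $S\cap F\ne\emptyset$.
Otherwise, if a member of $S$ has an out-neighbor $b\notin S\cup F$, we branch
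into adding $\cl(b)$ to $S$ and adding $b$ to~$F$. If there is no such~$b$, we
output~$S$.

Let $S^*\ni a$ be one of the desired sets, and follow the branch that adds
$\cl(b)$ exactly when $b\in S^*$. It outputs a closed set $S\subseteq S^*$ with
no arc to $S^*\setminus S$. Since $S^*$ is weakly connected, $S=S^*$. Along any
branch, the agents $b$ are distinct out-neighbors of at most $m$ agents. So there
are at most $m\Delta$ decisions, and at most $m$ of them enlarge~$S$. The search
thus has at most $\sum_{i\le m}\binom{m\Delta}{i}\le(e\Delta)^m$ leaves.

\paragraph{Running time of Steps 2 and 3.}
Fix a listed set~$S$. Let $\theta_1>\dots>\theta_r$, where $r<2^m$, be the values
of the nonempty subsets of~$\R$. We hand out bundles in order of nonincreasing
value, using states $(i,Q,X)$ with $i\in[r+1]$, $Q\subseteq S$, and
$X\subseteq\R$. For $i\le r$, we may move from $(i,Q,X)$
\begin{itemize}
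\item to $(i,Q\cup\{a\},X\cup Y)$ if $a\in S\setminus Q$,
$Y\subseteq\R\setminus X$, and $u(Y)=\theta_i$, and
\item to $(i+1,Q,X)$ if $Q$ is closed.
\end{itemize}
By Observation~\ref{obs:levels}, $X$ is feasible for $S$ exactly if some state
$(r+1,Q,X)$ is reachable from $(1,\emptyset,\emptyset)$. There are at most $8^m$
states. Since $Y$ determines~$i$, there are at most $m\,2^m3^m$ moves of the
first kind. Step~3 is a dynamic program over the subsets of $\R$ and takes
$O^*(3^m)$ time. The theorem follows from $8e<22$.
\end{proof}

The linear exponent is necessary, even for identical $0/1$ preferences.

\begin{theorem}\label{thm:degreehard}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, \CGEF{} with identical $0/1$ preferences can
be solved neither in $O^*(f(m)\Delta^{o(m)})$ time nor, when $\Delta\le2$, in
$O^*(2^{o(m)})$ time.
\end{theorem}
\begin{proof}
We reduce from the W[1]-hard problem of finding a clique of size $\ell$ in a
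graph $G$ with $N>\ell\ge3$ vertices. Let $d\ge2$ and $h\ge1$ be integers with
$d^h\ge N$, to be chosen later.

\paragraph{Construction.}
A \emph{selector} is an out-tree with out-degrees at most $d$ and with one leaf
for each vertex of~$G$, all at depth~$h$. Start with a selector whose root is the
root of the frame. Extend the leaf of each vertex $v$ by a path of
$B=\ell^2h+1$ new vertices. Make the end of this path the root of a new selector,
whose leaves we call $(v,v')$. For each edge $\{v,v'\}$, add a terminal with
in-neighbors $(v,v')$ and $(v',v)$. Put $s=\binom\ell2$ and $t=\ell B+\ell^2h$.
There are at least $NB\ge(\ell+1)B>t$ blocks.

\paragraph{Correctness.}
The closure of the terminals of an $\ell$-clique has at most
$\ell h+\ell B+2sh=t$ blocks. Conversely, if the closure of $s$ terminals has at
most $t<(\ell+1)B$ blocks, then the corresponding $\binom\ell2$ edges have at
most $\ell$ endpoints and form a clique. Lemma~\ref{lem:frame}(i) thus gives an
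equivalent instance of size $(Nh)^{O(1)}$ with $\Delta\le d$ and
$h\le m\le c\ell^5h$, for an absolute constant~$c$.

\paragraph{Choice of $d$ and $h$.}
Given an $O^*(f(m)\Delta^{m/g(m)})$-time algorithm, take the least $h$ with
$g(h)\ge c\ell^5$, and $d=\lceil N^{1/h}\rceil$. Then $h$ and $m$ depend only
on~$\ell$, and $\Delta^{m/g(m)}\le d^h\le2^hN$. Given an $O^*(2^{m/g(m)})$-time
algorithm for $\Delta\le2$, take $d=2$ and $h=\lceil\log_2N\rceil$. If
$g(m)\ge c\ell^5$, then $2^{m/g(m)}\le2N$. Otherwise $m$ is bounded by a
computable function of~$\ell$. Either algorithm would make \textsc{Clique}
fixed-parameter tractable.
\end{proof}

\section{Finding Allocations in Arbitrary Networks}\label{sec:general}
Without a degree bound, the exponent of $n$ has to grow with~$m$ unless
$\mathrm{FPT}=\mathrm{W[1]}$. The next two theorems describe how fast.

\begin{theorem}\label{thm:sqrt}
\CS{} is solvable in $O^*(n^{\sqrt{8k}})$ time. \CGEF{} with identical $0/1$
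preferences is solvable in $O^*(n^{\sqrt{8m}})$ time, and in $O^*(n^{2W})$ time if
every strongly connected component has at most $W$ agents.
\end{theorem}

\begin{theorem}\label{thm:equiv}
The following statements are equivalent. Each asserts the existence of its own
constant $\eps\in(0,1/2)$ and its own function~$f$.
\begin{enumerate}[label=(\alph*)]
\item \CSP{} is solvable in $f(\kappa)\,N^{O(\kappa^{1-\eps})}$ time.
\item \CS{} is solvable in $f(k)\,n^{O(k^{1/2-\eps})}$ time.
\item \CGEF{} with identical $0/1$ preferences is solvable in
$f(m)\,n^{O(m^{1/2-\eps})}$ time.
\item \CGEF{} with identical preferences is solvable in
$f(m)\,n^{O(m^{1-\eps})}$ time.
\end{enumerate}
\end{theorem}

Section~\ref{sec:exchange} proves Theorem~\ref{thm:sqrt}. In
Theorem~\ref{thm:equiv}, the implication (b)$\Rightarrow$(c) follows from
Observation~\ref{obs:levels}. Section~\ref{sec:hard} proves (c)$\Rightarrow$(a)
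and (d)$\Rightarrow$(a), and Section~\ref{sec:converse} proves
(a)$\Rightarrow$(d) and (a)$\Rightarrow$(b).

To \emph{commit} a vertex set $Y$ in an instance of \CS{} means to delete
$\cl(Y)$ and to subtract its weight from~$k$, rejecting if the result is
negative. Solutions of the new instance correspond exactly to solutions of the
old one that contain~$Y$.

\subsection{A Square-Root Exponent}\label{sec:exchange}
We compare a solution with a prefix of a topological order. Exchanging subsets of
equal weight is familiar from proximity arguments for knapsack
problems~\cite{EW}. Here we apply it to the boundary of the solution, and we let
the prefix vary.

\begin{lemma}\label{lem:exchange}
Let $P$ be a DAG with weights in $[W]$ and topological order $v_1,\dots,v_n$, and
put $Q_j=\{v_1,\dots,v_j\}$. If $P$ has a closed set of weight~$k$, then it has
one of the form $(Q_j\setminus\desc(B))\cup\cl(A)$ with $0\le j\le n$ and
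$|A|,|B|<W$.
\end{lemma}
\begin{proof}
We first recall why two sequences of $W$ numbers from $[W]$ have nonempty
subsequences of equal sum. Let $\alpha_0,\dots,\alpha_W$ and
$\beta_0,\dots,\beta_W$ be their prefix sums, say with $\alpha_W\le\beta_W$.
Subtract each $\alpha_i$ from the least $\beta_j\ge\alpha_i$. The $W+1$
differences lie in $\{0,\dots,W-1\}$. Two of them coincide, which gives two
segments of the same positive sum.

Among the closed sets of weight~$k$, let $S$ minimize $\sum_{v_i\in S}2^i$. Let
$A_j$ consist of the vertices of $S\setminus Q_j$ with no out-neighbor in~$S$.
Let $B_j$ consist of the vertices of $Q_j\setminus S$ with all in-neighbors
in~$S$. From a vertex of $S\setminus Q_j$, walking forward inside $S$ leads
to~$A_j$. From a vertex of $Q_j\setminus S$, walking backward outside $S$ leads
to~$B_j$. As $S$ is closed, it contains $\cl(A_j)$ and avoids $\desc(B_j)$. Hence
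\[
 S=(Q_j\setminus\desc(B_j))\cup\cl(A_j)\qquad\text{for every }j.
\]

Suppose that $|A_j|\ge W$ and $|B_j|\ge W$. Take nonempty sets $A'\subseteq A_j$
and $B'\subseteq B_j$ of equal weight. The set $S\setminus A'$ is closed. It
contains $S\cap Q_j$ and thus all in-neighbors of~$B'$. So
$(S\setminus A')\cup B'$ is closed and has weight~$k$. Since
$\sum_{i\le j}2^i<2^{j+1}$, this contradicts the choice of~$S$.

Now let $j$ be least with $|A_j|<W$; it exists because $A_n=\emptyset$. If $j=0$,
then $B_j=\emptyset$. Otherwise $|A_{j-1}|\ge W$, which implies $|B_{j-1}|<W$ and
$v_j\in S$. The latter gives $B_j=B_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
If all weights are at most $W$, we try all triples $(j,A,B)$ of
Lemma~\ref{lem:exchange} in $O^*(n^{2(W-1)})$ time. For general weights, put
$W=\lceil\sqrt{k/2}\,\rceil$. A solution has at most $k/W\le\sqrt{2k}$ vertices
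heavier than~$W$. We guess and commit them, delete all remaining vertices heavier
than $W$ together with their descendants, and apply the first algorithm. As
$2(W-1)\le\sqrt{2k}$, this takes $O^*(n^{2\sqrt{2k}})$ time.
Observation~\ref{obs:levels} gives the claims on allocations.
\end{proof}

\subsection{From Constraints to Allocations}\label{sec:hard}
In view of Lemma~\ref{lem:frame}, we need to encode $\kappa$ constraints by a
\SU{} instance in which both $s$ and $t$ are at most about~$\kappa$. The natural
attempt creates one set for each satisfying assignment of each constraint. It
fails because a solution may choose many overlapping sets of one constraint and
ignore the others. We prevent this with an error-correcting code. The sets will
be codewords written on the lines of a grid, and we show that choosing several
words on one line saves less than the resulting imbalance costs.

\begin{proposition}\label{prop:union}
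Fix an integer $D\ge2$. Consider a system of $\kappa\ge2$ constraints, each given
by a truth table on at most $\beta$ Boolean variables. In time
$2^{\kappa^{O(1)}+O(\beta\kappa^{1/D}\log\kappa)}$, one can construct an
equivalent instance of \SU{} with $s\le t=O(\kappa\log^{2D}\kappa)$. Its sets are
nonempty, and its universe has at least $t$ elements. The hidden constants depend
only on~$D$.
\end{proposition}

We first fix the parameters. Put
\[
 K=\max\{K_0,\lceil\kappa^{1/D}\rceil\},\qquad q=K\lceil\ln K\rceil^2,\qquad
 t=q^D,\qquad s=Dq^{D-1},\qquad L=2s.
\]
Since $\ln s=O(\ln K)$, we can choose $K_0$, depending only on~$D$, such that
$q\ge D$ and
\begin{equation}\label{eq:q}
 q>4KD(D+1)\ln s.
\end{equation}
A \emph{line in direction~$j$} is a set of $q$ points of the grid $[q]^D$ that
differ only in coordinate~$j$. The grid has $t$ points and $s$ lines. Let $p$ be
a prime with $KL<p\le2KL$. Then $p>q$ and $\log p=O(\log\kappa)$.

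Let $\mathcal P$ be the space of polynomials in $\F_p[z]$ of degree less
than~$KL$. For $i\in[q]$, let $\tau_i(g)\in\F_p^L$ consist of the first $L$
coefficients of $g$ when expanded in powers of $z-i$. Define the code
\[
 C=\{(\tau_1(g),\dots,\tau_q(g)):g\in\mathcal P\}\subseteq\F_p^{[q]\times[L]}.
\]
By the Chinese remainder theorem, $(\tau_1,\dots,\tau_K)$ is a bijection from
$\mathcal P$ to $\F_p^{[K]\times[L]}$. So a linear map $\Phi$ extends every
vector in $\F_p^{[K]\times[L]}$ to a word of~$C$.

For an integer $M\ge1$, chosen below, let $\Sigma=\F_p^{[L]^D\times[M]}$ be the
set of \emph{symbols}. For $j\in[D]$, let $C_j\subseteq\Sigma^q$ consist of the
words that become a word of $C$ whenever we fix the index in $[M]$ and all
indices in $[L]$ except the $j$th. Thus a word of $C_j$ is a tuple of $L^{D-1}M$
polynomials, its $i$th symbol consists of their images under~$\tau_i$, and
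$|C_j|=|\Sigma|^K$. Applying the tensor power $\Phi^{\otimes D}$ for each index
in $[M]$ shows the following.
\begin{quote}
\emph{Extension property.} Every assignment of symbols to $[K]^D$ extends to
$[q]^D$ such that, for all~$j$, every line in direction $j$ carries a word
of~$C_j$.
\end{quote}

The first lemma bounds the savings on one line. Its Wronskian argument is
from~\cite{GK}, and its use of Fact~\ref{fact:BL} follows~\cite{BCDZ}.

\begin{lemma}\label{lem:line}
Take $a$ distinct words of $C_j$, where $1\le a\le s$. If they show $a_i$
distinct symbols at position~$i$, then
$\sum_{i\in[q]}(a-a_i)\le4K(a-1)\ln s$.
\end{lemma}
\begin{proof}
Let $W\subseteq\mathcal P$ be a subspace of dimension $d\in[s]$, and put
$d_i=\dim(W\cap\ker\tau_i)$. The Wronskian of a basis of $W$ is the determinant
whose columns hold the derivatives of orders $0,\dots,d-1$ of the basis
polynomials. It has degree less than $dKL$, and a change of basis multiplies it
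by a nonzero constant. For a monic basis with distinct degrees $e_1,\dots,e_d$,
its coefficient at $z^{e_1+\dots+e_d-\binom d2}$ is the Vandermonde determinant
of these degrees. They are less than~$p$, so the Wronskian is nonzero.

Extending a basis of $W\cap\ker\tau_i$ to one of~$W$ gives $d_i$ columns
divisible by $(z-i)^{L-d+1}$. Counting roots yields $(L-d+1)\sum_id_i\le dKL$. As
$L-d+1>L/2$, we get $\sum_id_i\le2Kd$, that is,
\[
 (q-2K)\dim W\le\sum_i\dim\tau_i(W).
\]
So Fact~\ref{fact:BL} applies with $c=q-2K>0$ to every random polynomial in
$\mathcal P$ that takes at most $s$ values, with $V$ the span of these values.

Let $(X_1,X_2,\dots)$ be the tuple of polynomials of a uniformly random one of
the $a$ words. Applying the inequality to conditional distributions, we obtain
for every~$r$
\[
 (q-2K)\,H(X_r\mid X_{<r})\le\sum_iH(\tau_i(X_r)\mid X_{<r})
 \le\sum_iH(\tau_i(X_r)\mid\tau_i(X_{<r})).
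\]
Summing over $r$ with the chain rule gives $(q-2K)\ln a\le\sum_i\ln a_i$. Since
$1-y\le\ln(1/y)$,
\[
 \sum_i(a-a_i)\le a\sum_i\ln(a/a_i)\le2Ka\ln a\le4K(a-1)\ln s.\qedhere
\]
\end{proof}

The second lemma bounds the cost of an imbalance between the lines.

\begin{lemma}\label{lem:grid}
Give each line $\lambda$ an integer $a_\lambda\ge0$ such that
$\sum_\lambda a_\lambda=s$. Put $Z=\sum_\lambda\max\{a_\lambda-1,0\}$ and
$\psi(x)=\max_{\lambda\ni x}a_\lambda$. Then
$\sum_{x\in[q]^D}\psi(x)\ge t+qZ/(D(D+1))$.
\end{lemma}
\begin{proof}
For functions on the grid, let $\E$ denote the average, $\E_j$ the average over
coordinate~$j$, and $\|\cdot\|$ the average absolute value. Let $\alpha_j(x)$ be
the number given to the line through $x$ in direction~$j$. We have
$\alpha_j\le\psi$ and $\sum_j\E\alpha_j=qs/t=D$. So $\eta=\E\psi-1$ satisfies
$\sum_j\|\psi-\alpha_j\|=D\eta$.

The operator $\E_j$ fixes $\alpha_j$ and does not increase the norm. Hence
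$\|\psi-\E_j\psi\|\le2\|\psi-\alpha_j\|$. Averaging one coordinate after the other
gives $\|\psi-\E\psi\|\le\sum_j\|\psi-\E_j\psi\|\le2D\eta$, and so
$\|\psi-1\|\le(2D+1)\eta$. The numbers $a_\lambda$ have mean one, so
$\sum_\lambda|a_\lambda-1|=2Z$. Therefore
\[
 \frac{2qZ}{t}=\sum_j\|\alpha_j-1\|\le D\eta+D(2D+1)\eta=2D(D+1)\eta.
\]
The claim follows from $\sum_x\psi(x)=t+t\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:union}]
Call the $T=K^D\ge\kappa$ points of $[K]^D$ \emph{cells}, and place the
constraints in distinct cells. We first route the variables between the cells via
intermediate hubs, as in Valiant's scheme~\cite{Valiant}, and then define the
sets.

\paragraph{Routing.}
For each variable, list the cells whose constraints contain it, and create a
\emph{link} for this variable between every two consecutive cells of the list.
Each cell is an end of at most $2\beta$ links. Give each link a cell as its
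\emph{hub}, such that the links between any fixed pair of cells are spread as
evenly as possible over the $T$ hubs. For cells $x$ and~$y$, at most $2\beta/T+T$
links have end $x$ and hub~$y$.

The \emph{route} from $x$ to $y$ consists of the cells
$(y_1,\dots,y_j,x_{j+1},\dots,x_D)$ for $0\le j\le D$. Consecutive cells of a
route lie on a common line. Each cell lies on the routes of at most $(D+1)T$
pairs $(x,y)$, namely $T$ for each~$j$. A link \emph{visits} the cells on the
routes from its two ends to its hub. Let $U_x$ consist of the variables of the
constraint at~$x$, if there is one, and the variables of the links that
visit~$x$. Then
\[
 |U_x|\le b:=\beta+(D+1)(2\beta+T^2).
\]
For each variable, the cells $x$ that have it in $U_x$ are connected by steps
along lines.

\paragraph{Construction.}
Put $M=\lceil b/L^D\rceil$, so that a symbol has between $b$ and $b+L^D$ entries.
A symbol is \emph{valid} at a cell $x$ if its first $|U_x|$ entries lie in
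$\{0,1\}$ and, read as an assignment to~$U_x$, satisfy the constraint at~$x$, if
there is one. A word $c=(c_x)_{x\in\lambda}$ on a line $\lambda$ in direction $j$
is \emph{admissible} if $c\in C_j$, its symbols at the cells of $\lambda$ are
valid, and any two of the resulting assignments agree on their common variables.

The universe is $[q]^D\times\Sigma$. For each line $\lambda$ and each admissible
word $c$ on it, the family contains the set $\{(x,c_x):x\in\lambda\}$. The
integers $s$ and $t$ are those fixed above. The construction takes time
polynomial in the input length, $t$, and $|\Sigma|^K\le p^{K(b+L^D)}$, which is
within the claimed bound.

\paragraph{Correctness.}
Given a satisfying assignment, write its restriction to $U_x$ into each cell~$x$,
padded with zeros, and apply the extension property. Each of the $s$ lines then
carries an admissible word, and the corresponding sets have a union of size~$t$.

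Conversely, take $s$ distinct sets whose union has size at most~$t$. Let
$a_\lambda$ of them belong to line~$\lambda$, and let these show $a_{\lambda,x}$
distinct symbols at the point $x\in\lambda$. Define $Z$ and $\psi$ as in
Lemma~\ref{lem:grid}. By considering a line through $x$ that attains $\psi(x)$,
we see that the union has at least
$\psi(x)-\sum_{\lambda\ni x}(a_\lambda-a_{\lambda,x})$ elements with first
component~$x$. Summing over $x$ and applying Lemmas~\ref{lem:line}
and~\ref{lem:grid} gives
\[
 t\ \ge\ t+Z\Bigl(\frac{q}{D(D+1)}-4K\ln s\Bigr).
\]
By~\eqref{eq:q}, we have $Z=0$. So exactly one word is chosen on each line. The
union then has an element at each of the $t$ points, and hence exactly one. Thus
the chosen words agree wherever their lines cross, and each cell $x$ receives one
assignment to~$U_x$. By admissibility and the connectivity noted above, these are
restrictions of a single assignment. By validity, it satisfies all constraints.
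\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (c)$\Rightarrow$(a) and
(d)$\Rightarrow$(a)]
Fix $D>2/\eps$ and apply Proposition~\ref{prop:union}. Turn the result into a
frame whose blocks are the elements and whose terminals are the sets. The root
points to all elements, and each element points to the sets that contain it. This
frame is solvable exactly if the \SU{} instance has a solution.

Lemma~\ref{lem:frame} gives $m=O(t^2)$ in case~(c) and $m=O(t)$ in case~(d). In
both cases, the assumed algorithm has exponent $O(t^{1-\eps})$. Since
$1/D<\eps/2$, we decide a system of $\kappa$ constraints on at most $\beta$
Boolean variables each in time
\begin{equation}\label{eq:time}
 f'(\kappa)\cdot2^{O(\beta\kappa^{1-\eps/2})}.
\end{equation}
Writing the values of a \CSP{} instance in binary gives such a system with
$\beta=2\lceil\log_2N\rceil$. This proves~(a).
\end{proof}

\begin{corollary}\label{cor:sat}
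If (b), (c), or (d) holds with $f(x)=2^{x^{O(1)}}$, then there is a $\gamma>0$
such that \textsc{3-SAT} with $\mu$ clauses is solvable in
$2^{O(\mu^{1-\gamma})}$ time.
\end{corollary}
\begin{proof}
The implication (b)$\Rightarrow$(c) preserves the form of~$f$. The previous proof
then gives~\eqref{eq:time} with $f'(\kappa)\le2^{\kappa^c}$ for a constant
$c\ge1$. Split the clauses evenly into $\kappa=\lceil\mu^{1/(2c)}\rceil$ groups,
and regard each group as one constraint. Then $\beta=O(\mu/\kappa)$, and the
running time is $2^{O(\sqrt\mu+\mu^{1-\eps/(4c)})}$.
\end{proof}

\subsection{From Allocations to Constraints}\label{sec:converse}
In this subsection we assume statement~(a) with constant~$\eps$. A \emph{closed
copy} of a weighted DAG $F$ in a weighted DAG $P$ is an injective map
$V(F)\to V(P)$ that preserves arcs, weights, and in-degrees. Its image is closed
and induces a graph isomorphic to~$F$. Conversely, each closed set is the image
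of a closed copy of the graph it induces. Enforcing closedness through in-degrees
is an idea from~\cite{BKN}.

\begin{lemma}\label{lem:copy}
If $F$ has $r$ vertices and $P$ has $n$ vertices, then a closed copy of $F$ in
$P$ can be found, if there is one, in $f'(r)\,n^{O(r^{1-\eps^2})}$ time.
\end{lemma}
\begin{proof}
As long as the closure of some vertex of $F$ has more than $r^\eps$ unmarked
vertices, select this vertex and mark its closure. At most $r^{1-\eps}$ vertices
are selected, and the marked set is closed. Guess the images of the selected
vertices. A closed copy maps the marked set onto the closure of these images. So
we may discard the guess if this closure has more than $r$ vertices. Otherwise,
we try the at most $r^r$ maps of the marked set into it and keep those that are
closed copies of the marked part.

Introduce a variable with domain $V(P)$ for each unmarked vertex. One unary
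constraint per variable enforces the weight, the in-degree, and the arcs from
marked in-neighbors, and excludes the images already used. One binary constraint
enforces each of the at most $r^{1+\eps}$ arcs between unmarked vertices. For
injectivity, try all colorings of $V(P)$ from Fact~\ref{fact:hash} and all
bijections between colors and variables, and add the color to each unary
constraint. Every resulting instance has $\kappa\le2r+r^{1+\eps}$, so the
exponent given by~(a) is $O(r^{1-\eps^2})$. A satisfying assignment is recovered
by fixing the variables one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (a)$\Rightarrow$(d)]
For identical preferences, an allocation is graph-envy-free exactly if bundle
values are constant on strongly connected components and do not increase along
arcs of the condensation. Hence, whether a closed set contains the support of a
solution depends only on its weighted condensation. Enumerate the weighted DAGs
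of total weight at most~$m$, and decide this for each by brute force. For each
positive answer, search for a closed copy in the weighted condensation of $\G$
using Lemma~\ref{lem:copy}.
\end{proof}

For the last implication, we reduce \CS{} to finding closed sets with little more
than $\sqrt k$ vertices. Branching on heavy closures and rare weights before
applying a Frobenius bound is the approach of~\cite{KM}. We allow heavier
closures than they do, and we use Fact~\ref{fact:EG} to show that these closures
have few vertices.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (a)$\Rightarrow$(b)]
Put $\delta=\eps^2/8$. We describe a recursive algorithm in which $k$ always
denotes the current target. If $k=0$, it accepts. Otherwise, put
$B=k^{1/2+\delta}\le k$, and call a vertex $v$ \emph{large} if $w(\cl(v))>B$.

Fix a topological order. A \emph{piece} is a nonempty prefix, in this order, of
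the closure of a vertex that is not large. Pieces are closed, and there are at
most $n^2$ of them. For each positive integer $x\le B$, greedily choose a maximal
family of pairwise disjoint pieces of weight~$x$. Call $x$ \emph{abundant} if
this family has at least $k$ members. Let $Y$ be the union of the pieces chosen
for the non-abundant numbers. Then $|Y|\le k^3$, and every piece disjoint from
$Y$ has abundant weight.

Call a number \emph{payable} if it is a sum of abundant numbers, allowing
repetitions and the empty sum. A closed set $S'$ for which $k-w(S')$ is payable
extends to a solution. Indeed, a set of weight less than $k$ has fewer than $k$
vertices, so for each abundant $x$ we can add to it a disjoint piece of
weight~$x$.

The algorithm accepts if one of the following steps succeeds.
\begin{enumerate}
\item For each vertex that is large or lies in~$Y$, commit it and recurse.
\item For each weighted DAG $F$ with at most $2k^{1/2+3\delta}$ vertices
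(possibly none) such that $k-w(F)$ is payable, search for a closed copy of~$F$.
\end{enumerate}

\paragraph{Correctness.}
Success in either step yields a solution. Conversely, let $S$ be a solution. If
it contains a large vertex or meets~$Y$, then Step~1 succeeds by induction. If
$k$ is payable, then Step~2 succeeds with the empty DAG. Assume that neither case
applies.

For each $v\in S$, all nonempty prefixes of $\cl(v)$ are pieces inside $S$, so
their weights are abundant. Let $r\ge1$ be the number of abundant numbers and $g$
their greatest common divisor. The weight of $v$ is the difference between the
weights of two prefixes, one possibly empty. So $g$ divides every weight in~$S$,
and hence divides~$k$. Since $k$ is not payable, we have $r\ge2$, and
Fact~\ref{fact:EG} gives $k/g<2(B/g)^2/r$. Thus $r<2k^{2\delta}$. Distinct
prefixes have distinct weights, so
\[
 |\cl(v)|\le r<2k^{2\delta}\qquad\text{for all }v\in S.
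\]

Fix an abundant number~$x$. Let $S'$ be an inclusion-minimal closed subset of $S$
with $w(S')\equiv k\pmod x$. Then $k-w(S')$ is payable. Any $x$ integers contain
a nonempty subcollection whose sum is divisible by~$x$. So, by minimality, the
subgraph induced by $S'$ has fewer than $x\le B$ sinks. As $S'$ is the union of
their closures, $|S'|\le2k^{2\delta}B=2k^{1/2+3\delta}$. Hence Step~2 succeeds.

\paragraph{Running time.}
Committing a large vertex lowers $k$ by more than $k^{1/2+\delta}$. By concavity,
it lowers $k^{1/2-\delta}$ by at least $1/2-\delta\ge1/4$. So, in terms of the
initial target, a branch of the recursion has at most $4k^{1/2-\delta}$ such
steps, each with at most $n$ options. It has at most $k$ other steps, each with
at most $k^3$ options. Finally, $(1/2+3\delta)(1-\eps^2)\le1/2-\delta$, so
Lemma~\ref{lem:copy} performs Step~2 in $f'(k)\,n^{O(k^{1/2-\delta})}$ time. This
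proves~(b) with the constant~$\delta$.
\end{proof}

\section{A Look Beyond Identical Preferences}\label{sec:beyond}
Only Step~2 in the proof of Theorem~\ref{thm:degree} uses that the agents share a
utility function. For fixed-parameter tractability, it is enough that they agree
on which resources are worthless.

\begin{proposition}
If every resource has positive utility either for all agents or for none, then
\CGEF{} is solvable in $O^*((e(m+1)\Delta)^m)$ time.
\end{proposition}
\begin{proof}
After we set aside the worthless resources, Observation~\ref{obs:split} applies.
Run the algorithm of Theorem~\ref{thm:degree}. In Step~2, test each of the at
most $(m+1)^m$ allocations with support inside the listed set.
\end{proof}

The hypothesis cannot simply be dropped, since the problem is W[1]-hard with
respect to $m+\Delta$ for non-identical $0/1$
preferences~\cite[Theorem~2]{BKN}.

\section{Conclusion}\label{sec:conclusion}
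For identical preferences, the best possible exponent of the maximum out-degree
is linear in the number of resources, unless $\mathrm{FPT}=\mathrm{W[1]}$. In
arbitrary networks, the exponents $\sqrt m$ for identical $0/1$ preferences and
$m$ for identical preferences admit a polynomial improvement exactly if the
brute-force exponent for \CSP{} does. For identical preferences, completeness and
Pareto-efficiency coincide~\cite[Observation~7]{BKN}, so these results also hold
for Pareto-efficient graph-envy-free allocations.

Some questions remain. Theorem~\ref{thm:equiv} concerns polynomial savings in the
exponent and says nothing about an exponent such as $\sqrt m/\log m$. In
particular, it does not give the exact lower bound $n^{\Omega(\sqrt k)}$ mentioned
in~\cite{KM}. We also do not know whether $\Delta^m$ in Theorem~\ref{thm:degree}
can be replaced by $\Delta^{cm}$ for some $c<1$. Finally, the algorithm of
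Theorem~\ref{thm:degree} is simple enough to implement, and it would be useful to
test it on real attention graphs.

\end{document}
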